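\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\Ord}{{\cal O}}
\newcommand{\Wt}{{\cal A}}

\title{Nonexistence of an isotropic Minkowski analog for the Kerr-Newman solution, and an exact uniaxial analog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent It is shown that no stationary, axisymmetric, isotropic medium which is uniform and at rest at infinity has the light cones of the Kerr-Newman solution, for any positive mass and nonzero spin. The refractive index, the three-dimensional flow and the conformal factor are otherwise arbitrary. With a constant conformal factor no condition at infinity is needed: the Kerr metric has no stationary, axisymmetric Gordon form on any open set. A flowing uniaxial medium, on the other hand, reproduces every Maxwell field exactly and is regular at the horizon. Its anisotropy outside the hole can be made as weak as desired.
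\end{abstract}

\section{Introduction}

Moving dielectrics are the oldest of the analog models now used to imitate black holes\cite{blv}. Blinder\cite{b} proposed a rotating isotropic medium, governed by Minkowski's relations\cite{m}, as an analog of the Kerr-Newman solution. That medium is fitted to a single electromagnetic field, the field of the hole itself, and does not involve the mass. A complete analog should reproduce \textsl{every} field, including light waves.

With anisotropic magnetoelectric materials this can be done by Pleba\'nski's correspondence\cite{p,meta}. With an isotropic medium the metric must have Gordon's form\cite{g} up to a factor. Such a form is known for the Schwarzschild solution\cite{r,gl}. Giacomelli and Liberati\cite{gl} raised the question for Kerr. Liberati, Tricella and Visser\cite{ltv} then found Gordon forms to first order in the spin and to first order about a null flow, and expressed some confidence that an exact form exists. A later survey\cite{vl} records the lack of success, but we know of neither a construction nor a proof of impossibility. The theorems excluding conformally flat slices of Kerr\cite{gp,df} do not decide the matter, since a Gordon metric need not have such slices.

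In this paper we prove that an isotropic medium with the symmetries of the hole, uniform and at rest at infinity, cannot exist. We also answer the question of \cite{ltv} in the negative, locally and for the whole class of coordinate transformations proposed there for Kerr. No expansion in the spin is assumed. Finally we show that the hypothesis of isotropy is sharp, by constructing exact analogs with arbitrarily weak uniaxial anisotropy.

\section{Kerr-Newman geometry}

We take $G=c=1$, mass $M>0$, spin parameter $a\neq0$ and any charge $Q$. Define
\begin{equation}
A=r^2+a^2,\quad \rho^2=r^2+a^2\cos^2\theta,\quad \Delta=A-2Mr+Q^2,\quad m=\frac{A}{\Delta}-1 .
\end{equation}
In Boyer-Lindquist coordinates the Kerr-Newman metric\cite{kn} is
\begin{equation}\label{kn}
g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\rho^2}(A\,d\phi-a\,dt)^2+\rho^2\gamma,\qquad \gamma=\frac{dr^2}{\Delta}+d\theta^2 .
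\end{equation}
The tensor $\rho^2g^{-1}$ consists of the block $\gamma^{-1}$ and the elements
\begin{equation}\label{inv}
\rho^2g^{tt}=-\rho^2-mA,\qquad \rho^2g^{t\phi}=-am,\qquad \rho^2g^{\phi\phi}=\frac1{\sin^2\theta}-\frac{a^2}{\Delta}.
\end{equation}
Gradients and scalar products of functions of $(r,\theta)$ will refer to $\gamma$.

\section{Minkowski electrodynamics and the optical metric}

Consider an isotropic medium with four-velocity $V$ and index $n=\sqrt{\epsilon\mu}$ in the flat spacetime $\eta=-dT^2+dR^2+dZ^2+R^2d\Phi^2$. Gordon\cite{g} showed that Minkowski's constitutive relations are equivalent to
\begin{equation}
{\mathfrak G}^{\alpha\beta}=\sqrt{\epsilon/\mu}\,\sqrt{-\tilde g}\;\tilde g^{\alpha\gamma}\tilde g^{\beta\delta}F_{\gamma\delta},\qquad
\tilde g^{\alpha\beta}=\eta^{\alpha\beta}-(n^2-1)V^\alpha V^\beta .
\end{equation}
The medium is a complete analog if ${\mathfrak G}^{\alpha\beta}=\sqrt{-g}\,g^{\alpha\gamma}g^{\beta\delta}F_{\gamma\delta}$ for all $F$. The two metrics then have the same null cones, so that
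\begin{equation}\label{gordon}
g_{\alpha\beta}=\Omega^2\left[\eta_{\alpha\beta}+(1-n^{-2})V_\alpha V_\beta\right]
\end{equation}
for some function $\Omega$. Only this weaker condition will be used. The acoustic metric of a relativistic fluid or condensate also has the form (\ref{gordon})\cite{gl}, so our conclusions apply to those systems too.

As in Eq (36) of \cite{ltv}, the identification of the two spacetimes is required to respect time translations and rotations:
\begin{equation}\label{map}
T=t+\chi(r,\theta),\qquad \Phi=\phi+\psi(r,\theta),\qquad R=R(r,\theta),\qquad Z=Z(r,\theta).
\end{equation}
Here (\ref{map}) is any smooth local diffeomorphism with $R>0$. A constant factor multiplying $t$ can be removed by a dilation of flat spacetime, which only rescales $\Omega$. The velocity ${\bf v}$ of the medium, with $|{\bf v}|<1$, consists of a rotation $\omega=d\Phi/dT$ and a meridional flow $v_p$ with components $v^r=dr/dT$ and $v^\theta=d\theta/dT$. These quantities, $n$ and $\Omega$ are smooth functions of $(r,\theta)$.

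The inverse of (\ref{gordon}) reads
\begin{equation}\label{rank}
\rho^2g^{-1}=\lambda\,\eta^{-1}-k\,(\partial_T+\omega\,\partial_\Phi+v_p)^2,\qquad
\lambda=\frac{\rho^2}{\Omega^2},\quad k=\frac{\lambda(n^2-1)}{1-|{\bf v}|^2}.
\end{equation}
We work where $\Delta$, $m$ and $\sin\theta$ are nonzero. Pairing $dT$ and $d\Phi$ with $dr$ and $d\theta$ in (\ref{rank}) gives
\begin{equation}\label{grad}
\nabla\chi=-k\,v_p,\qquad \nabla\psi=-k\omega\,v_p .
\end{equation}
Hence $d\psi=\omega\,d\chi$, and therefore
\begin{equation}\label{iso}
d\omega\wedge d\chi=0 .
\end{equation}
Put $W=k+|d\chi|^2=k\,[1+k\,\gamma(v_p,v_p)]$. By (\ref{inv}), the $TT$, $T\Phi$ and $\Phi\Phi$ components of (\ref{rank}) are
\begin{equation}\label{alg}
\lambda=\rho^2+mA-W,\qquad W\omega=am,\qquad
U\equiv\frac{\lambda}{R^2}=\frac1{\sin^2\theta}-\frac{a^2}{\Delta}+W\omega^2 .
\end{equation}
In particular $W$ and $k$ do not vanish. The remaining block says that $\gamma^{-1}+k\,v_p\otimes v_p$ is $\lambda$ times the inverse of $dR^2+dZ^2$. Inverting it gives
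\begin{equation}\label{flat}
dR^2+dZ^2=\lambda\,\hat\gamma,\qquad \hat\gamma=\gamma-\kappa,\qquad \kappa=\frac{d\chi^2}{W}.
\end{equation}

We need three consequences of (\ref{flat}). In the metric $dR^2+dZ^2$ the function $R$ has unit gradient and vanishing Hessian. With $w=\ln R$, and subscripts denoting partial derivatives,
\begin{equation}\label{eik}
\hat\gamma^{ij}w_iw_j=U,\qquad\qquad w_{ij}+w_iw_j-\Gamma^l_{ij}w_l=0,
\end{equation}
where $\Gamma$ is the connection of $\lambda\hat\gamma$. Also $U\hat\gamma=(dR^2+dZ^2)/R^2$ is the hyperbolic metric, of curvature $-1$. In terms of the Gauss curvature $\hat K$ and the Laplacian of $\hat\gamma$,
\begin{equation}\label{liou}
2\hat K-\hat\nabla^2\ln U+2U=0 .
\end{equation}

\section{Frame dragging in the far zone}

Suppose that (\ref{gordon}) and (\ref{map}) hold in a wedge $r>r_1$, $\theta\in I$, where $I\subset(0,\pi)$ is a closed interval of positive length. We increase $r_1$ whenever convenient. From now on $u=\Ord(r^p)$ means that $u$ \textsl{and each of its derivatives} $(r\partial_r)^i\partial_\theta^ju$ is bounded by a constant times $r^p$. We say that $u$ \textsl{decays} if this holds for some $p<0$. The medium is assumed to become uniform and to come to rest, in the sense that
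\begin{equation}\label{fall}
n-n_\infty,\quad |{\bf v}|^2,\quad v^r,\quad r\,v^\theta,\quad r\,\omega\quad\mbox{are all}\quad\Ord(r^{-\delta})
\end{equation}
for some constants $n_\infty>0$ and $\delta>0$. We may take $\delta\le\frac12$. The vortex of \cite{b} has this falloff, as do the Schwarzschild and Lense-Thirring flows of \cite{ltv}. There are two cases, according to the value of
\begin{equation}
\zeta=1-n_\infty^{-2}:\qquad \mbox{case I},\ \zeta\neq0;\qquad \mbox{case II},\ \zeta=0 .
\end{equation}

Choose the unit of length and the sense of $\phi$ so that $a=2$, and introduce $\xi$ by
\begin{equation}
r=M+e^{\xi}-\tfrac14(4+Q^2-M^2)\,e^{-\xi}.
\end{equation}
Then $dr/d\xi=\sqrt\Delta$ and $\gamma=d\xi^2+d\theta^2$. Flat space in oblate spheroidal coordinates supplies a reference solution of (\ref{eik}) and (\ref{liou}), with $\kappa=0$, $\lambda=\rho_0^2$ and
\begin{equation}
\rho_0^2=4(\sinh^2\xi+\cos^2\theta),\quad R_0=2\cosh\xi\sin\theta,\quad U_0=\frac1{\sin^2\theta}-\frac1{\cosh^2\xi}.
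\end{equation}
Write $\lambda=n_\infty^{-2}\rho_0^2\,e^{2f}$ and $U=U_0(1+Y)$. Eqs (\ref{alg}) become
\begin{align}
W&=\zeta\rho_0^2+4Mr+\Ord(1)-n_\infty^{-2}\rho_0^2\,(e^{2f}-1),\label{W}\\
U_0Y&=2(Q^2-M^2)\,e^{-4\xi}+\Ord(r^{-6})+4m^2/W,\label{Y}
\end{align}
where the two $\Ord$ terms are fixed functions of $\xi$ alone.

The $tt$ component of (\ref{gordon}) expresses $\Omega$ through $g_{tt}$, $n$ and $|{\bf v}|^2$. With (\ref{fall}) it gives $f=\Ord(r^{-\delta})$, and so $k=\Ord(r^2)$. By (\ref{grad}), $\kappa_{ij}=Wv^iv^j/[1+k\gamma(v_p,v_p)]^2$ in the coordinates $(\xi,\theta)$. Therefore
\begin{equation}\label{small}
\kappa_{ij}=\frac{W}{r^2}\,\Ord(r^{-2\delta}),\qquad \frac{4m^2}{W}=W\omega^2=\frac{W}{r^2}\,\Ord(r^{-2\delta}).
\end{equation}

Next substitute $w=\ln R_0+f-\frac12\ln(1+Y)-\ln n_\infty$ into the first of Eqs (\ref{eik}) and into the $\xi\xi$ component of the second. With $\sigma=\ln\rho_0$, and apart from terms containing $Y$ or $\kappa$, they read
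\begin{align*}
\tanh\xi\,f_\xi+\cot\theta\,f_\theta+\tfrac12(f_\xi^2+f_\theta^2)&=0,\\
f_{\xi\xi}+(\tanh\xi-\sigma_\xi)f_\xi+(\cot\theta+\sigma_\theta)f_\theta+f_\theta^2&=0 .
\end{align*}
Subtraction yields the exact equation
\begin{equation}\label{ode}
f_{\xi\xi}-f_\xi={\cal Q},\qquad {\cal Q}=(\sigma_\xi-1)f_\xi-\sigma_\theta f_\theta+\tfrac12(f_\xi^2-f_\theta^2)+{\cal N}.
\end{equation}
Here $\sigma_\xi-1$ and $\sigma_\theta$ are $\Ord(r^{-2})$. Only the structure of $\cal N$ will matter. It is a polynomial in $f_\xi$ and $f_\theta$, in $Y$, $\kappa_{ij}$ and their derivatives, and in $(1+Y)^{-1}$ and $(\det\hat\gamma)^{-1}$. Each term has a factor $Y$ or $\kappa_{ij}$, possibly differentiated. The coefficients are polynomials in $U_0$ and the derivatives of $\sigma$ and $\ln R_0$, all of which are $\Ord(1)$. The homogeneous solutions $1$ and $e^\xi$ do not decay, so
\begin{equation}\label{int}
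f={\cal K}{\cal Q},\qquad ({\cal K}u)(\xi,\theta)=\int_\xi^\infty(1-e^{\xi-\xi'})\,u(\xi',\theta)\,d\xi' .
\end{equation}
The operator $\cal K$ preserves the estimate $\Ord(r^{-p})$ for every $p>0$.

In case I, Eq (\ref{W}) already gives $W=\zeta r^2[1+\Ord(r^{-\delta})]$. In case II, suppose $f=\Ord(r^{-p})$ with $\delta\le p\le1$. Then $W/r^2=\Ord(r^{-p})$, so (\ref{Y}) and (\ref{small}) give ${\cal Q}=\Ord(r^{-p-\delta})$, and (\ref{int}) gives $f=\Ord(r^{-p-\delta})$. After finitely many steps $f=\Ord(r^{-1-\delta})$, whence $W=4Mr[1+\Ord(r^{-\delta})]$. The rotation of the medium is thus determined:
\begin{equation}\label{drag}
\omega=\frac{2Ma}{\zeta r^3}\,[1+\Ord(r^{-\delta})]\quad\mbox{(I)},\qquad
\omega=\frac{a}{2r^2}\,[1+\Ord(r^{-\delta})]\quad\mbox{(II)}.
\end{equation}
The second is the frame-dragging law of \cite{b}, although here it goes with $n\approx1+2M/r$.

By (\ref{drag}), the function $\ell=-\ln|\omega|=\ln|W/2m|$ has the form $\nu\xi+\ell_0+\Ord(r^{-\delta})$, with $\ell_0$ constant, $\nu=3$ in case I and $\nu=2$ in case II. So $(\ell,\theta)$ are coordinates at large $r$, and (\ref{iso}) says that $\chi$ depends on $\ell$ alone. With $h=(d\chi/d\ell)^2$,
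\begin{equation}\label{h}
\kappa=\frac{h(\ell)}{W}\,d\ell^2,\qquad h=\Ord(r^{2-2\delta})\quad\mbox{(I)},\qquad h=\Ord(r^{-2\delta})\quad\mbox{(II)}.
\end{equation}
The bounds come from the $\xi\xi$ component of (\ref{small}), and they hold for all derivatives of $h$ with respect to $\ell$.

\section{Angular structure of the medium}

In the Kerr-Newman metric, higher angular harmonics come with higher powers of $1/r$. We now prove that the medium inherits this property.

For a rational function $F$ of $e^{i\theta}$ without poles on $I$, let $\deg F$ be the degree of its numerator minus that of its denominator. Let $\Wt^s$, the functions of \textsl{weight} at most $s$, consist of those complex $u$ which for every $N$ can be written as a finite sum
\begin{equation}\label{wt}
u=\sum_j c_j(\xi)F_j(\theta)+\Ord(r^{-N}),\qquad c_j=\Ord(r^{\,s-\deg F_j}).
\end{equation}
Thus $e^\xi$ and $e^{i\theta}$ both have weight one. Four rules are needed.

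\begin{enumerate}
\item[(a)] $\Wt^s$ is a vector space preserved by $\partial_\xi$ and $\partial_\theta$, and $\Wt^s\Wt^{s'}\subset\Wt^{s+s'}$.
\item[(b)] Let $u\in\Wt^s$ decay, with $s\le0$. Then $\Psi(u)-\Psi(0)\in\Wt^s$ for $\Psi$ analytic at $0$. If $u$ is real and $c(\xi)=\Ord(r^p)$, then $c(\xi+u)-c(\xi)\in\Wt^{p+s}$.
\item[(c)] $\cal K$ maps the decaying elements of $\Wt^s$ into $\Wt^s$.
\item[(d)] If $u\in\Wt^s$ equals a finite sum $\sum_j c_j(\xi)e^{ij\theta}$ plus $\Ord(r^{-N})$, then $c_j=\Ord(r^{s-j})+\Ord(r^{-N})$.
\end{enumerate}

Rule (a) holds because degrees add, $\partial_\theta$ does not raise the degree, and each $u$ grows at most like a power of $r$. Rule (b) follows from (a) and Taylor's theorem, since a high enough power of $u$ is $\Ord(r^{-N})$.

For (c) and (d), note that by Gaussian elimination any finite-dimensional space of functions $F$ has a basis with distinct degrees. The basis can be chosen to include any powers $e^{ij\theta}$ in the space. Each $F$ is a combination of basis elements of degree at most $\deg F$, so passing to this basis preserves the bounds in (\ref{wt}). Since the basis is linearly independent, evaluation at finitely many angles shows that each coefficient obeys any $\Ord$ estimate obeyed by the sum. If $u$ decays, the $c_j$ therefore decay and $\cal K$ acts term by term, which proves (c). Applying the same observation to the difference of two expansions of $u$ proves (d).

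Introduce
\begin{equation}
z=\xi+i\theta,\qquad \tau=\tanh\bar z,\qquad P=\frac1{2e^{z}\cosh\bar z}=\tfrac12(1+\tau)\,e^{-2\xi}.
\end{equation}
Both $e^{-2z}\in\Wt^{-4}$ and $e^{-2\bar z}\in\Wt^0$ decay, and $\rho_0^2=4\cosh z\cosh\bar z=(1+e^{-2z})/P$. The rules then give
\begin{equation}
\tau\in\Wt^0,\qquad P,\ \rho_0^{-2},\ U_0,\ \cot\theta-i\in\Wt^{-2},\qquad P^{-1},\ \rho_0^2,\ U_0^{-1}\in\Wt^2 .
\end{equation}
All coefficients in (\ref{ode}) lie in $\Wt^0$. We claim that
\begin{equation}\label{claim}
f\in\Wt^{-\delta}\quad\mbox{(I)},\qquad\qquad f\in\Wt^{-1}\quad\mbox{(II)}.
\end{equation}

To prove this, hold the function $h$ fixed. Call a real function \textsl{admissible} if it is $\Ord(r^{-\delta})$ in case I, or $\Ord(r^{-1-\delta})$ in case II. For admissible $u$ in place of $f$, Eqs (\ref{W}), (\ref{Y}), (\ref{h}) and (\ref{ode}), with $\ell=\ln|W/2m|$, define an expression ${\cal Q}[u]$. It has two properties.

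First, if two admissible functions differ by $\Ord(r^{-N})$, their values of $\cal Q$ differ by $\Ord(r^{-N-\delta})$. In case I this is because $\ln|W|$ and $\ell$ change by $\Ord(r^{-N})$, while $m^2/W$ and $h/W$ are $\Ord(r^{-2\delta})$. In case II the change is $\Ord(r^{1-N})$, while $m^2/W$ and $h/W$ are $\Ord(r^{-1-2\delta})$. In both cases $Y$ and $\kappa$ change by $\Ord(r^{-N-2\delta})$. The change in any explicit derivative of $u$ in $\cal Q$ is multiplied by a factor $\Ord(r^{-\delta})$.

Second, if an admissible $u$ lies in the class stated in (\ref{claim}), then so does ${\cal Q}[u]$. In case I, $W/\zeta\rho_0^2-1$ is a decaying element of $\Wt^{-\delta}$, and rules (a) and (b) give $Y\in\Wt^{-2}$ and $\kappa_{ij}\in\Wt^{-2\delta}$. In case II, $W/4Mr-1$ is a decaying element of $\Wt^0$, and they give
\begin{equation}\label{II}
Y\in\Wt^{-1},\qquad \kappa_{ij}\in\Wt^{-1-2\delta}.
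\end{equation}
The assertion then follows from the form of (\ref{ode}).

Now set $f_0=0$ and $f_{j+1}={\cal K}{\cal Q}[f_j]$. By (\ref{int}) and the first property, each $f_j$ is admissible and the estimate of $f-f_j$ gains a factor $r^{-\delta}$ at every step. By the second property and rule (c), each $f_j$ lies in the class (\ref{claim}). Since $N$ in (\ref{wt}) is arbitrary, so does $f$. This proves the claim.

\section{Nonexistence of an isotropic medium}

We have not yet used the curvature condition (\ref{liou}). Put $L=\ln U_0$, so that $\nabla^2L=2U_0$. Separating the terms of (\ref{liou}) linear in $Y$ and $\kappa$ gives
\[
(\nabla^2-2U_0)Y+\partial_i\partial_j\kappa_{ij}-\nabla^2\kappa_{jj}+\partial_i(\kappa_{ij}L_j)-\tfrac12L_i\,\partial_i\kappa_{jj}=4{\cal R}.
\]
The remainder $\cal R$ has the same structure as $\cal N$, but with at least two factors $Y$ or $\kappa_{ij}$ in each term. With $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$, this is
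\begin{equation}\label{lin}
(\partial\bar\partial-\tfrac12U_0)(Y-2\kappa_{z\bar z})+\bar\partial(\bar\partial+L_{\bar z})\kappa_{zz}+\partial(\partial+L_z)\kappa_{\bar z\bar z}={\cal R}.
\end{equation}
Modulo $\Wt^{-2}$ the coefficients are
\begin{equation}
L_z=\tanh z-\tanh\xi+i\cot\theta\simeq-1,\qquad L_{\bar z}=\tau-\tanh\xi-i\cot\theta\simeq\tau .
\end{equation}

\medskip\noindent\textsl{Case II.} Eqs (\ref{II}) and (\ref{lin}) imply $\partial\bar\partial Y\in\Wt^{-1-\delta}$. But (\ref{Y}) gives $Y=4Me^{-3\xi}\sin^2\theta+\Ord(r^{-3-\delta})$, so that
\[
\partial\bar\partial Y=\tfrac14Me^{-3\xi}\,(18-5e^{2i\theta}-5e^{-2i\theta})+\Ord(r^{-3-\delta}).
\]
By rule (d) the coefficient of $e^{2i\theta}$ must be $\Ord(r^{-3-\delta})$. This contradicts $M>0$.

\medskip\noindent\textsl{Case I.} Suppose $h=\Ord(r^p)$ with $0\le p\le2-2\delta$. By (\ref{h}) this is true for $p=2-2\delta$. From (\ref{claim}), $1/W$ equals $P/\zeta$ modulo $\Wt^{-2-\delta}$, and $\ell$ equals $\ln\rho_0^2+\xi+{\rm const}$ modulo $\Wt^{-\delta}$. Hence $\ell_z$ and $\ell_{\bar z}$ reduce, modulo $\Wt^{-\delta}$, to $\frac32$ and $y=\tau+\frac12$. Also $1/U_0$ equals $-\frac18(1-\tau)e^{2\xi}$ modulo $\Wt^0$. Let $\simeq$ now denote equality modulo $\Wt^{p-2-\delta}$. Then
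\begin{gather}
\zeta\kappa_{zz}\simeq\tfrac94hP,\qquad \zeta\kappa_{z\bar z}\simeq\tfrac32\,y\,hP,\qquad \zeta\kappa_{\bar z\bar z}\simeq y^2hP,\\
Y\simeq P(1-\tau)\left[\frac{M^2-Q^2}{2(1+\tau)}-\frac{2M^2}{\zeta}\right].
\end{gather}
The remainder ${\cal R}\in\Wt^{2p-4}$ and the term with $U_0$ in (\ref{lin}) are both $\simeq0$. To evaluate the others, use
\[
\partial P=-P,\qquad \bar\partial P=-\tau P,\qquad \partial\tau=0,\qquad \bar\partial\tau=1-\tau^2 .
\]
With $D=1-\tau^2-\tau y$, so that $\bar\partial(yP)=DP$, we find
\begin{align*}
\zeta\,\bar\partial(\bar\partial+\tau)\kappa_{zz}&\simeq\tfrac94P\,(y^2h''+Dh'),\\
\zeta\,\partial(\partial-1)\kappa_{\bar z\bar z}&\simeq Py^2\,(\tfrac94h''-\tfrac92h'+2h),\\
-2\zeta\,\partial\bar\partial\kappa_{z\bar z}&\simeq-3P\left[D(\tfrac32h'-h)+y^2(\tfrac32h''-h')\right].
\end{align*}
The sum is $P(3D+2y^2)(h-\frac34h')$, and $3D+2y^2=\frac12(1-\tau)(7+8\tau)$. Similarly $\partial\bar\partial Y\simeq\frac12P(1-\tau)S(\tau)$, where
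\begin{equation}
S(\tau)=(M^2-Q^2)\,\frac{2+\tau}{1+\tau}-\frac{4M^2}{\zeta}\,(1+2\tau).
\end{equation}
After division by $P/2$, Eq (\ref{lin}) has become
\begin{equation}\label{key}
(1-\tau)\left[(7+8\tau)J(\ell)+S(\tau)\right]\in\Wt^{p-\delta},\qquad \zeta J=h-\tfrac34h' .
\end{equation}

Now $1-\tau=2e^{-2\xi}e^{2i\theta}+\Ord(r^{-4})$ and $J(\ell)=J(3\xi+\ell_0)+\Ord(r^{p-\delta})$. Rule (d), applied to the coefficient of $e^{2i\theta}$ in (\ref{key}), gives
\begin{equation}\label{quad}
15\,J(3\xi+\ell_0)+S(1)=\Ord(r^{p-\delta}).
\end{equation}
Thus $J=\Ord(r^{p'})$ with $p'=\max(p-\delta,0)$. The homogeneous solution $e^{4\ell/3}$ of the equation for $h$ grows like $r^4$ and is excluded by (\ref{h}). Hence
\[
h(\ell)=\tfrac43\,\zeta\int_\ell^\infty e^{4(\ell-\ell')/3}J(\ell')\,d\ell'=\Ord(r^{p'}).
\]
Repeating the argument finitely many times, we reach $p=0$.

For $p=0$, Eq (\ref{quad}) and rule (b) give $J(\ell)-J_0\in\Wt^{-\delta}$, with the constant $J_0=-S(1)/15$. So (\ref{key}) holds with $J_0$ in place of $J$. Its left side is then a rational function of $e^{-2\bar z}$, regular at the origin. A first nonzero Taylor term $C\,e^{-2j\xi}e^{2ij\theta}$ would, by rule (d), require $Ce^{-2j\xi}=\Ord(r^{-2j-\delta})$, which is false. The rational function therefore vanishes, and
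\begin{equation}\label{end}
(7+8\tau)J_0+(M^2-Q^2)\,\frac{2+\tau}{1+\tau}-\frac{4M^2}{\zeta}\,(1+2\tau)=0
\end{equation}
identically in $\tau$. The three functions of $\tau$ appearing here are linearly independent, since one has a pole and the other two are not proportional. This forces $M=0$, again a contradiction. We have proved our main result:

\medskip\noindent\textsl{Let $M>0$, $a\neq0$ and $Q$ be arbitrary. No isotropic medium with the falloff (\ref{fall}) satisfies (\ref{gordon}) and (\ref{map}) in any wedge $r>r_1$, $\theta\in I$, whatever the conformal factor.}
\medskip

There is an independent check on the coefficients. In the formal limit $\lambda=0$, $\zeta=1$, Eq (\ref{liou}) says that the slice $T={\rm const}$ is conformally flat. For $Q=0$, Eq (\ref{quad}) then reads $5(\chi_r^2-r\chi_r\chi_{rr})=63M^2/r^2$ at leading order. This is the large-$r$ form of Eq (16) of De Felice \textsl{et al}\cite{df}, which was obtained from the Cotton-York tensor by expansion in $a$.

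The Gordon form proper, as sought in \cite{ltv}, has constant $\Omega$. In that case we can dispense with (\ref{fall}) and still allow $n$ to vary. Suppose (\ref{gordon}) and (\ref{map}) hold on some open set with $\Omega$ constant, and now put $\zeta=1-\Omega^{-2}$. By (\ref{alg}), $W=mA+\zeta\rho^2$, so $\omega$, $U$ and $R^2$ are known rational functions of $r$ and $\cos\theta$. Since $a/\omega=A+\zeta\rho^2/m$ is not constant, (\ref{iso}) gives $\kappa=h(\ell)\,d\ell^2/W$ on a smaller open set. The first of Eqs (\ref{eik}) becomes
\begin{equation}\label{solve}
\frac hW\left[\langle d\ell,dw\rangle^2+(U-|dw|^2)\,|d\ell|^2\right]=U-|dw|^2 .
\end{equation}

Let $\zeta\neq0$. The bracket and the right side are rational functions, and at large $r$ they equal $9+\Ord(r^{-1})$ and $2M/r+\Ord(r^{-2})$. So $h$ is rational too, with $h=\Ord(r)$. The relation $dh\wedge d\ell=0$ and Eqs (\ref{eik}) and (\ref{liou}) are then rational identities in $r$, $\cos\theta$ and $\sin\theta$. Being true on an open set, they remain true at large $r$. There $f=\ln(\rho/\rho_0)\in\Wt^{-1}$ and (\ref{h}) holds with $\delta=\frac12$. The argument of case I, which never used the sign of $h$, gives a contradiction.

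Let $\zeta=0$. Then $\omega=a/A$, $R^2=A\sin^2\theta$ and $\chi=\chi(r)$. The first of Eqs (\ref{eik}) gives $\hat\gamma_{rr}=1/A$, or $\chi_r=\pm m$. Hence $k=m\Delta$, and (\ref{grad}) gives $v^r=\mp1$ and $v^\theta=0$. The speed is
\[
|{\bf v}|^2=\frac{\rho^2}{A}+\frac{a^2\sin^2\theta}{A}=1 .
\]
This is the null congruence of the Kerr-Schild form, which is not the flow of a medium. Consequently:

\medskip\noindent\textsl{For $M>0$ and $a\ne0$, no transformation (\ref{map}) brings the Kerr or Kerr-Newman metric to the form (\ref{gordon}) with constant $\Omega$ and timelike $V$ on any open set.}
\medskip

These arguments do not cover time-dependent or nonaxisymmetric media. When $\Omega$ varies, they also leave open media confined to a bounded region or violating (\ref{fall}).

\section{Constitutive relations for an exact analog}

A single optic axis removes the obstruction. We again let $a$ be arbitrary. In flat spacetime put $R=\sqrt A\sin\theta$ and $Z=r\cos\theta$, with $r>0$. The flat limit of Carter's orthonormal frame\cite{c} is
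\begin{gather*}
e^0=\frac{\sqrt A}{\rho}\,(dT-a\sin^2\theta\,d\Phi),\qquad e^1=\frac{\rho\,dr}{\sqrt A},\\
e^2=\rho\,d\theta,\qquad e^3=\frac{\sin\theta}{\rho}\,(A\,d\Phi-a\,dT).
\end{gather*}
Choose any smooth $\beta(r)$ with $0\le\beta<1$, positive wherever $\Delta\le0$. Let the rest frame of the medium be $\hat e^0,\hat e^1,e^2,e^3$, where
\begin{equation}
\hat e^0=\frac{e^0+\beta e^1}{\sqrt{1-\beta^2}},\qquad \hat e^1=\frac{e^1+\beta e^0}{\sqrt{1-\beta^2}}.
\end{equation}
The medium rotates with $\omega=a/A$ and flows inward with speed $\beta$ relative to Carter's frame. In its rest frame let ${\bf D}=\epsilon{\bf E}$ and ${\bf B}=\mu{\bf H}$, with
\begin{equation}\label{uni}
\epsilon=\mu={\rm diag}(1,n,n),\qquad \frac{n^{-1}-n\beta^2}{1-\beta^2}=\frac{\Delta}{A}.
\end{equation}
The left side of the last equation has negative derivative in $n$. It falls from $+\infty$ to $-\infty$ (to $0$ if $\beta=0$) and equals $1$ at $n=1$. There is thus a unique positive root $n(r)$. It is smooth, and it exceeds $1$ wherever $2Mr>Q^2$.

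As in Pleba\'nski's correspondence\cite{p}, the relations (\ref{uni}) are those of the vacuum in the metric
\begin{equation}\label{opt}
\hat g=-n^{-1}(\hat e^0)^2+n\,(\hat e^1)^2+(e^2)^2+(e^3)^2 .
\end{equation}
Indeed $\hat g$ has the same determinant as $\eta$. Raising indices with it multiplies $F_{01}$ and $F_{23}$ by $1$, $F_{02}$ and $F_{03}$ by $n$, and $F_{12}$ and $F_{13}$ by $1/n$, apart from the usual signs.

It remains to identify $\hat g$. Its first two terms equal $-(\Delta/A)(e^0)^2+2b\,e^0e^1+q\,(e^1)^2$, where
\[
b=\frac{\beta\,(n-n^{-1})}{1-\beta^2},\qquad q=\frac{n-\beta^2/n}{1-\beta^2},\qquad b^2+\frac{q\Delta}{A}=1 .
\]
For $\Delta\neq0$ we complete the square and set
\begin{equation}
dt=dT-\frac{bA}{\Delta}\,dr,\qquad d\phi=d\Phi-\frac{ba}{\Delta}\,dr .
\end{equation}
The two terms become $-(\Delta/\rho^2)(dt-a\sin^2\theta\,d\phi)^2+\rho^2dr^2/\Delta$, while $A\,d\Phi-a\,dT=A\,d\phi-a\,dt$. So $\hat g$ is exactly the Kerr-Newman metric (\ref{kn}). At a horizon $n=1/\beta$ and $b=1$, so $(1-b)/\Delta=q/[A(1+b)]$ is smooth there. Hence $T$ and $\Phi$ differ from the ingoing Kerr coordinates by smooth functions of $r$, and the identification extends through the future horizon.

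Now let $M^2\ge a^2+Q^2$. On and outside the event horizon $0\le\Delta<A$, and (\ref{uni}) gives $1<n\le\min(1/\beta,A/\Delta)$. Given $\alpha>0$, take $\beta=1/(1+\alpha)$ out to a radius beyond which $A/\Delta\le1+\alpha$, and let $\beta$ fall to zero at some larger radius. We obtain:

\medskip\noindent\textsl{The medium (\ref{uni}) reproduces every Maxwell field on the Kerr-Newman black hole. For any $\alpha>0$ it can be chosen with the falloff (\ref{fall}), and with all principal permittivities and permeabilities between $1$ and $1+\alpha$ on and outside the horizon.}
\medskip

The anisotropy can therefore be made arbitrarily small, at the price of a flow near the speed of light, but it cannot be made zero.

The construction also shows why the mass is absent from the model of \cite{b}. In the rest frame of our medium, the field of the hole has $E=Q(r^2-a^2\cos^2\theta)/\rho^4$ and $B=2Qar\cos\theta/\rho^4$, both directed along the optic axis. In that direction $\epsilon=\mu=1$, so this field is the same for every $M$. The mass enters only through the transverse index $n$, which it takes a transverse field, such as a light wave, to detect.

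\end{document}
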